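# Matrix scaling and balancing without box constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Mądry, Tsipras and Vladu showed that matrix scaling and matrix balancing can be solved in time $\tilde O(m\log\kappa\,\log^2(1/\varepsilon))$. Their proof rebuilds a multilevel Laplacian solver so that it respects box constraints. We give a short proof that needs only ordinary, constant-accuracy linear solves, and that saves a factor $\log(1/\varepsilon)$. We follow the minimizer of $tf(x)+\frac12\|x\|_2^2$ as $t$ grows. By the maximum principle, each minimizer lies in a unit box around the previous one, so no constraint has to be imposed. A final section recovers their general theorem on second-order robust functions.

## 1. Introduction

Let $A=(a_{ij})$ be a nonzero, nonnegative $n\times n$ matrix with at most $m$ nonzero entries, where $m\ge n$. Let $s$ be the sum of its entries, $\ell$ its smallest positive entry, and $w=s/\ell$. For a positive diagonal matrix $U$, let $\kappa(U)$ be the ratio of its largest to its smallest diagonal entry. Write $\operatorname{row}(\cdot)$ and $\operatorname{col}(\cdot)$ for the vectors of row and column sums. Let $0<\varepsilon\le1$. We use the definitions of [CMTV].

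- Given $r,c\in[0,1]^n$ with equal sums, an **$\varepsilon$-scaling** is a pair of positive diagonal matrices $U,V$ such that $\hat A=UAV$ satisfies $\|\operatorname{row}(\hat A)-r\|_2^2+\|\operatorname{col}(\hat A)-c\|_2^2\le\varepsilon$.
- An **$\varepsilon$-balancing** is a positive diagonal matrix $D$ such that $\hat A=DAD^{-1}$ satisfies $\|\operatorname{row}(\hat A)-\operatorname{col}(\hat A)\|_2\le\varepsilon\sum_{i,j}\hat A_{ij}$.

A scaling or balancing is *exact* if its error is zero. Both problems ask for a point with small gradient of the convex function

$$f(x)=\sum_{i,j}a_{ij}e^{x_i-x_j}-\langle d,x\rangle .\tag{1}$$

Indeed, with $\hat A_{ij}=a_{ij}e^{x_i-x_j}$,

$$\nabla f(x)=\operatorname{row}(\hat A)-\operatorname{col}(\hat A)-d,\qquad v^\top\nabla^2f(x)\,v=\sum_{i,j}\hat A_{ij}(v_i-v_j)^2 .$$

The *balancing function* is (1) with $d=0$. The *scaling function* is (1) for the matrix $\left(\begin{smallmatrix}0&A\\0&0\end{smallmatrix}\right)$ and $d=(r,-c)$. Its $2n$ variables $(x,y)$ encode $U=\operatorname{diag}(e^x)$ and $V=\operatorname{diag}(e^{-y})$.

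As in the proofs of [CMTV], we count exact real operations. Running times are expected times, and $\tilde O$ hides only powers of $\log n$.

**Theorem 1.**

**(a)** If $(U^*,V^*)$ is an exact scaling, an $\varepsilon$-scaling can be computed in time
$$\tilde O\big(m\log(\kappa(U^*)+\kappa(V^*))\log(2/\varepsilon)\big).$$

**(b)** If $D^*$ is an exact balancing, an $\varepsilon$-balancing can be computed in time
$$\tilde O\big(m\log(2\kappa(D^*))\log(2w/\varepsilon)\big).$$

**(c)** A bounded approximate minimizer suffices. Let $B\ge1$ and $\|z\|_\infty\le B$.

- If the scaling function has $f(z)\le\inf f+\varepsilon^2/(3n)$, an $\varepsilon$-scaling can be computed in time $\tilde O(mB\log((2+s)/\varepsilon))$.
- If $A$ can be balanced and the balancing function has $f(z)\le\inf f+\varepsilon^2\ell/24$, an $\varepsilon$-balancing can be computed in time $\tilde O(mB\log(2w/\varepsilon))$.

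The algorithm does not need to know $\kappa$, $B$ or $z$.

### Previous work

Theorem 1, with accuracy factors $\log^2(s/\varepsilon)$ and $\log^2(w/\varepsilon)$, is the main result of Cohen, Mądry, Tsipras and Vladu [CMTV, Theorems 4.5, 4.6, 4.18 and 4.19]. They regularize $f$ to bound its level sets, guess $B$ by doubling, and run a Newton method whose steps are confined to a box.

The hard part of their proof is minimizing a Laplacian quadratic over a box. For this they take the vertex sparsifier chains of Lee, Peng and Spielman [LPS] and construct approximate harmonic extensions. They then track the $\ell_\infty$ norm and the objective through all levels of approximate Schur complements. They note that the alternative, multiplicative weights with ordinary linear solves, costs $\tilde O(m+n^{4/3})$ per step. Allen-Zhu, Li, Oliveira and Wigderson [ALOW] independently obtained total time $\tilde O(m+n^{4/3})$ for polynomially bounded scalings, up to logarithms of $1/\varepsilon$.

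Later results use heavier tools. Chen, Peng and Wang [CPW] minimize sign-constrained Laplacian quadratics in nearly linear time by a recursive graph algorithm. The minimum-cost flow algorithm of [CKLPPS] gives matrix scaling in time $m^{1+o(1)}$, up to logarithmic factors, with no assumption on $\kappa$. That bound is better for large $\kappa$, but does not imply Theorem 1. I know of no earlier proof of the [CMTV] bounds that is simpler than the original.

### What is new

We reduce both problems to $O(\log\kappa\cdot\log n\cdot\log(nw/\varepsilon))$ **unconstrained** linear solves of constant accuracy. The proof (Sections 2–4) consists of three short lemmas and a count of iterations. It has no constrained subproblem, sparsifier chain, Schur complement, level-set bound or doubling search. The only result it imports is the existence of a fast Laplacian solver.

Section 5 is not needed for Theorem 1. It follows the same path to prove the general theorem [CMTV, Theorem 3.2], with the level-set radius replaced by the distance to a minimizer. We do not treat the separate $\tilde O(m^{3/2}\log(1/\varepsilon))$ interior-point algorithm of [CMTV].

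The individual tools are known. The maximum principle for diagonally dominant matrices is classical [Var]. Liu, Sidford and Tu [LST], improving on Vladu [Vla], use it for $\ell_\infty$ path following in the different problem of scaling a positive definite $M$-matrix. The quadratic extension in Lemma 3 comes from the homotopy method of Bubeck, Cohen, Lee and Li for $\ell_p$ regression [BCLL]. Part (c) uses Ekeland's argument [Eke]. The new observation is that along the Tikhonov regularization path, the maximum principle makes the box constraint unnecessary.

## 2. The path

Call a symmetric matrix $L$ **SDD** if its off-diagonal entries are nonpositive and its row sums are nonnegative. Such matrices are positive semidefinite, and averages of them are SDD. The Hessians of (1) are SDD. The identity $(Lv)_i=(\sum_jL_{ij})v_i+\sum_{j\ne i}|L_{ij}|(v_i-v_j)$ gives the *maximum principle*:

$$v_i\,(Lv)_i\ge0\quad\text{whenever }|v_i|=\|v\|_\infty .\tag{2}$$

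Write $\|v\|_P=\sqrt{v^\top Pv}$.

**Fact** ([ST], [KOSZ]). Given a positive definite SDD matrix $P$ with $O(m)$ nonzero entries and a vector $g$, one can compute in expected time $\tilde O(m)$ a vector $v=\operatorname{Solve}(P,g)$ with
$$\|v-P^{-1}g\|_P\le\tfrac1{128}\|P^{-1}g\|_P .$$

We call this *one solve*. The solver of [KOSZ] can check its output by a duality gap, so we treat it as always correct. Everything else below is deterministic.

In this section $f$ is any convex function on $\mathbb R^n$ with SDD Hessians. For $t>0$ put

$$F_t(x)=tf(x)+\tfrac12\|x\|_2^2,\qquad p_t=\arg\min F_t,\qquad \operatorname{gap}_t(x)=F_t(x)-F_t(p_t).$$

Optimality of $p_t$ and $1$-strong convexity of $F_t$ give

$$\nabla f(p_t)=-p_t/t,\qquad \tfrac12\|x-p_t\|_2^2\le\operatorname{gap}_t(x)\le\tfrac12\|\nabla F_t(x)\|_2^2 .\tag{3}$$

**Lemma 1.** For every $z$, $\ \|z-p_t\|_\infty\le\|\nabla F_t(z)\|_\infty$. Consequently
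$$\|p_t\|_\infty\le2\|z\|_\infty+t\|\nabla f(z)\|_\infty .$$

*Proof.* Let $v=z-p_t$, and let $L$ be the average of $\nabla^2f$ over the segment from $p_t$ to $z$. Then $\nabla F_t(z)=v+tLv$. At a coordinate where $|v_i|$ is largest, (2) gives $|v_i+t(Lv)_i|\ge|v_i|$. This is the first claim. The second follows from $\nabla F_t(z)=z+t\nabla f(z)$. ∎

The next lemma says how far we can increase $t$.

**Lemma 2.** Suppose $\operatorname{gap}_t(x)\le\frac12$. Let $\rho=1+\|x\|_\infty$ and $t'=(1+1/\rho)t$. Then
$$\|x-p_{t'}\|_\infty\le2\qquad\text{and}\qquad\operatorname{gap}_{t'}(x)\le3n .$$

*Proof.* By (3), $\|x-p_t\|_\infty\le1$, so $\|p_t\|_\infty\le\rho$. Also by (3), $\nabla F_{t'}(p_t)=-p_t/\rho$. Lemma 1 now gives $\|p_t-p_{t'}\|_\infty\le1$, and the first claim follows.

For the second, use $F_{t'}=(1+1/\rho)F_t-\frac1{2\rho}\|\cdot\|_2^2$ and $\|p_{t'}+x\|_\infty\le2\rho$:
$$\operatorname{gap}_{t'}(x)\le2\operatorname{gap}_t(x)+\frac{\langle p_{t'}-x,\;p_{t'}+x\rangle}{2\rho}\le1+2n .\qquad∎$$

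## 3. Following the path

Now let $f$ be the function (1). Lemma 2 places the next minimizer in a known box. We can therefore change the function outside that box, make it well conditioned everywhere, and run gradient descent.

**Lemma 3.** Suppose $\|x-p_t\|_\infty\le2$ and $\operatorname{gap}_t(x)\le3n$, and let $0<\delta\le1$. With $O(\log(2n/\delta))$ solves, and $O(m)$ further work per solve, we can compute a point $y=\operatorname{Correct}(x,t,\delta)$ with $\operatorname{gap}_t(y)\le\delta^2/2$.

*Proof.* Let $h$ be the $C^2$ function that equals $\exp$ on $[-6,6]$ and is quadratic on each of the two remaining half-lines. With $K=e^6$ we have $1/K\le h''\le K$. Define
$$G(y)=t\sum_{i,j}a_{ij}e^{x_i-x_j}\,h\big((y_i-x_i)-(y_j-x_j)\big)-t\langle d,y\rangle+\tfrac12\|y\|_2^2 .$$
This function is $1$-strongly convex and equals $F_t$ on the box $\|y-x\|_\infty\le3$. The box has $p_t$ in its interior, so $p_t$ minimizes $G$. With $P=\nabla^2F_t(x)$, comparing term by term gives
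$$P/K\preceq\nabla^2G(y)\preceq KP\qquad\text{for all }y\in\mathbb R^n .$$

Start at $y=x$ and repeat
$$g\leftarrow\nabla G(y),\qquad v\leftarrow\operatorname{Solve}(P,g),\qquad y\leftarrow y-v/K .$$
Let $\gamma^2=g^\top P^{-1}g$. The lower Hessian bound gives $G(y)-G(p_t)\le K\gamma^2/2$. The upper bound gives
$$G(y)-G(y-v/K)\ge\frac{2\langle g,v\rangle-\|v\|_P^2}{2K}=\frac{\gamma^2-\|v-P^{-1}g\|_P^2}{2K}\ge\frac{\gamma^2}{4K}.$$
So each step multiplies $G(y)-G(p_t)$ by at most $1-1/(2K^2)$.

This difference starts at most $3n$, so after $O(\log(2n/\delta))$ steps it is at most $\delta^2/2$. Strong convexity then gives $\|y-p_t\|_2\le1$. Hence the final $y$ lies in the box, where $G=F_t$. ∎

**Algorithm.** Given a tolerance $\eta>0$, put $S=\eta+2\sum_{i,j}a_{ij}+\|d\|_1$. Throughout, $\rho$ denotes $1+\|x\|_\infty$ for the current $x$.

1. Set $x\leftarrow0$ and $t\leftarrow1/S$.
2. While $t\eta<2\rho$, perform a *round*: set $t\leftarrow(1+1/\rho)t$, then $x\leftarrow\operatorname{Correct}(x,t,1)$.
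3. Return $\operatorname{Correct}(x,t,\delta)$, where $\delta=\eta/(8tS^2)$.

**Theorem 2.** Let $R\ge1$. Suppose some $z$ has $\|z\|_\infty\le R$ and $\|\nabla f(z)\|_\infty\le\eta/4$. Then the algorithm returns $y$ with $\|\nabla f(y)\|_\infty\le\eta$, using $O\big(R\log(2n)\log(2S/\eta)\big)$ solves.

*Proof.* We have $\|\nabla f(0)\|_1\le S$, so (3) gives $\operatorname{gap}_t(x)\le\frac12$ after step 1. By Lemmas 2 and 3, every round preserves this inequality and costs $O(\log 2n)$ solves. In particular, between rounds,
$$\|p_t\|_\infty\le\rho\le2+\|p_t\|_\infty .$$

*Number of rounds.* At the start of a round, Lemma 1 and the loop condition give
$$\rho\le2+2R+t\eta/4<4R+\rho/2 .$$
Hence $\rho<8R$ and $t<16R/\eta$. Lemma 1 applied to the point $0$ also gives $\rho\le2+tS\le3tS$.

So each round increases $t$ by at least $1/(3S)$, and also by a factor of at least $1+1/(8R)$. After $O(R)$ rounds, $t\ge R/S$. After $O(R\log(2S/\eta))$ more, the loop must have ended. At that point $t\le32R/\eta$, so step 3 costs $O(\log(2nRS/\eta))$ solves, which is within the bound.

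*Accuracy.* Let $p=p_t$ for the final $t$. Then $\|\nabla f(p)\|_\infty=\|p\|_\infty/t\le\rho/t\le\eta/2$.

Let $W=\sum_{i,j}a_{ij}e^{p_i-p_j}$. From $F_t(p)\le F_t(0)$ and $tS\ge1$,
$$tW\le t\sum_{i,j}a_{ij}+t\langle d,p\rangle-\tfrac12\|p\|_2^2\le\tfrac12tS+\tfrac12t^2\|d\|_2^2\le t^2S^2 .$$
The output satisfies $\|y-p\|_\infty\le\delta\le\frac18$. Moving from $p$ to $y$ therefore changes each term of $W$ by a fraction at most $4\delta$. So each coordinate of $\nabla f$ changes by at most $4\delta W\le\eta/2$. ∎

## 4. Proof of Theorem 1

It remains to choose $\eta$ and to exhibit the point $z$ of Theorem 2.

**Tolerance for scaling.** Take $\eta=\varepsilon/(2n)$. The scaling error is $\|\nabla f\|_2^2\le2n\eta^2\le\varepsilon$. Here $S\le1+2s+2n$.

**Tolerance for balancing.** Take $\eta=\varepsilon^2\ell/2$, so that $S/\eta=1+4w/\varepsilon^2$. A nonzero balanced matrix is a circulation, so the support of $A$ contains a directed cycle, possibly a loop. For any $x$, some edge $(i,j)$ of this cycle has $x_i\ge x_j$. Hence $f\ge\ell$ everywhere. At the output,
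$$\|\nabla f\|_2^2\le\|\nabla f\|_1\|\nabla f\|_\infty\le2f\cdot\eta\le\varepsilon^2f^2 .$$
Since $f=\sum_{i,j}\hat A_{ij}$, this is an $\varepsilon$-balancing.

**Part (a).** First multiply $A$ by a constant so that $s=\sum_ir_i\le n$. This does not change $\kappa(U^*)$ or $\kappa(V^*)$, and it makes $S=O(n)$.

Let $(x^*,y^*)$ encode the exact scaling. Then $\sum a_{ij}e^{x_i^*-y_j^*}=\sum a_{ij}$, so the differences $x_i^*-y_j^*$ are neither all positive nor all negative. Hence the intervals $[\min x^*,\max x^*]$ and $[\min y^*,\max y^*]$ intersect. Subtract a common point from all $2n$ coordinates. The resulting $z$ has $\nabla f(z)=0$ and $\|z\|_\infty\le\log\max\{\kappa(U^*),\kappa(V^*)\}$.

**Part (b).** Take $z_i=\log(D^*_{ii}/D^*_{11})$. Then $\nabla f(z)=0$ and $\|z\|_\infty\le\log\kappa(D^*)$.

**Part (c).** In both cases $f(z)\le\inf f+\eta$. Let $z'$ minimize $y\mapsto f(y)+\frac\eta4\|y-z\|_2$. It exists because $f$ is bounded below. Optimality gives $\|\nabla f(z')\|_2\le\eta/4$, and comparison with $y=z$ gives $\|z'-z\|_2\le4$. Apply Theorem 2 with $z'$ and $R=B+4$.

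Each solve takes time $\tilde O(m)$, so Theorem 1 follows. ∎

## 5. General second-order robust functions

Lemmas 1 and 2 used only that the Hessians are SDD. Replacing Lemma 3 gives the general theorem.

**Theorem 3.** Let $f:\mathbb R^n\to\mathbb R$ be convex with a minimizer $x^*$. Suppose its Hessians are SDD with at most $m$ nonzero entries, and that
$$\nabla^2f(y)\preceq e^2\,\nabla^2f(x)\quad\text{whenever }\|x-y\|_\infty\le1 .$$
Given $x_0$, $\varepsilon>0$ and $R\ge\max\{1,\|x_0-x^*\|_\infty\}$, we can find $x$ with $f(x)\le f(x^*)+\varepsilon$ using
$$O\big(R\log(2n)\log(2n\Delta/\varepsilon)\big)$$
solves and evaluations of $\nabla f$ and $\nabla^2f$, where $\Delta=\max\{\varepsilon,f(x_0)-f(x^*)\}$.

If an evaluation takes time $T$, the total time is $\tilde O((m+T)R\log(2\Delta/\varepsilon))$. This implies [CMTV, Theorem 3.2], since the level-set radius used there is at least $\|x_0-x^*\|_\infty$. As there, $R$ is needed only to decide when to stop.

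Let $C=20000$ and replace $f(x)$ by $f(x_0+x/C)$. This multiplies $R$ by a constant and makes $x_0=0$. Since $e^2<8$, we now have
$$\tfrac18\nabla^2F_t(x)\preceq\nabla^2F_t(y)\preceq8\,\nabla^2F_t(x)\quad\text{whenever }\|x-y\|_\infty\le C .\tag{4}$$

We stay inside this box by clipping. Write $[y]_\lambda$ for $y$ with each coordinate clipped to $[-\lambda,\lambda]$.

**Lemma 4.** Let $M=I+L$ with $L$ SDD, and let $\lambda>0$. If $\|Mu\|_\infty\le\lambda$, then $\|[y]_\lambda-u\|_M\le\|y-u\|_M$ for every $y$.

The case $u=0$ is the familiar fact that clipping does not increase energy.

*Proof.* Let $v=[y]_\lambda$. If $y_i>v_i$, then $v_i=\lambda$, and (2) gives $(Mv)_i\ge\lambda\ge(Mu)_i$. The case $y_i<v_i$ is symmetric. Hence $(y-v)^\top M(v-u)\ge0$. Now expand $\|(y-v)+(v-u)\|_M^2$. ∎

**Lemma 5.** Assume (4). For $x,t,t'$ as in Lemma 2, $O(\log2n)$ solves and evaluations produce a point with $\operatorname{gap}_{t'}\le\frac12$.

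*Proof.* Let $P=\nabla^2F_{t'}(x)$, and write $\|\cdot\|$ for $\|\cdot\|_P$. Since $P\succeq I$, this norm dominates $\|\cdot\|_\infty$. Starting from $v=0$, repeat
$$y\leftarrow v-\tfrac18\operatorname{Solve}\big(P,\nabla F_{t'}(x+v)\big),\qquad v\leftarrow[y]_C .$$
We show that $v$ converges linearly to $q=p_{t'}-x$.

*Preliminaries.* Let $u=p_{t'}-p_t$, and let $M$ be the average of $\nabla^2F_{t'}$ between $p_t$ and $p_{t'}$. The proof of Lemma 2 gives $Mu=p_t/\rho$ and
$$\|Mu\|_\infty\le1,\qquad\|u\|_\infty\le1,\qquad\|q\|_\infty\le2 .$$
By (4), $P/8\preceq M\preceq8P$. Hence $\|u\|^2\le8u^\top Mu\le8n$. Since $P\preceq2\nabla^2F_t(x)$, (4) also gives $\frac12\ge\operatorname{gap}_t(x)\ge\frac1{32}\|p_t-x\|^2$. That is, $\|q-u\|\le4$.

*The gradient step contracts.* We have $\nabla F_{t'}(x+v)=N(v-q)$ for an averaged Hessian $N$ with $P/8\preceq N\preceq8P$. The operator $\frac18P^{-1}N$ is self-adjoint for the $P$-inner product and has spectrum in $[\frac1{64},1]$. Including the solver error,
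$$\|y-q\|\le\big(1-\tfrac1{64}+\tfrac1{128}\big)\|v-q\|=\big(1-\tfrac1{128}\big)\|v-q\| .$$

*Clipping loses little.* Let $E=\|y-q\|$. We claim that $\|[y]_C-q\|\le(1+80/C)E$. We may assume that some coordinate is clipped, so $E\ge C-2\ge C/2$. Define
$$b=\Big[u+\tfrac2C(y-u)\Big]_1 .$$
Lemma 4 for $M$ gives $\|b-u\|_M\le\frac2C\|y-u\|_M$. Converting to the $P$-norm,
$$\|b-q\|\le\tfrac{16}C\|y-u\|+4\le\tfrac{16}C(E+4)+4\le\tfrac{40}CE .$$

Since $|u_i|\le1$, we have $b_i=1$ when $y_i\ge C$ and $b_i=-1$ when $y_i\le-C$. Also $y_i-b_i$ is a nondecreasing function of $y_i$. These facts give $[y]_C-b=[y-b]_{C-1}$. Clipping does not increase the $P$-norm, by Lemma 4, so
$$\|[y]_C-q\|\le\|y-b\|+\|b-q\|\le E+2\|b-q\|\le(1+80/C)E .$$

*Conclusion.* Each iteration multiplies $\|v-q\|$ by at most $(1-\frac1{128})(1+\frac1{250})<1$. Initially $\|v-q\|\le\sqrt{8n}+4$. After $O(\log2n)$ iterations it is at most $\frac13$, and (4) gives $\operatorname{gap}_{t'}(x+v)\le4\|v-q\|^2<\frac12$. ∎

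*Proof of Theorem 3.*

*Start.* We need a value of $t$ with $\operatorname{gap}_t(0)\le\frac12$ and $t\Delta=\Omega(1)$. Since $\operatorname{gap}_t(0)\le t\Delta$, the value $t=1/(2\Delta)$ works if $\Delta$ is known.

Otherwise let $g=\nabla F_t(0)$, $P=\nabla^2F_t(0)$ and $\gamma=\|P^{-1}g\|_P$. On the ball $\|v\|_P\le1$, (4) gives
$$\langle g,v\rangle+\tfrac1{16}\|v\|_P^2\le F_t(v)-F_t(0)\le\langle g,v\rangle+4\|v\|_P^2 .$$
If $\gamma<\frac1{16}$, then $F_t>F_t(0)$ on the boundary of the ball. So $p_t$ lies inside, and $\operatorname{gap}_t(0)\le\gamma<\frac12$. If $\gamma\ge\frac1{32}$, the point $v=-P^{-1}g/(256\gamma)$ shows that $t\Delta\ge\operatorname{gap}_t(0)\ge2^{-14}$.

One solve estimates $\gamma$ to within $1\%$. Start at $t=1/\varepsilon$ and halve $t$ until the estimate is at most $\frac1{20}$. This finds a suitable $t$ with $O(\log(2\Delta/\varepsilon))$ solves.

*Rounds.* Starting from $x=0$, apply Lemmas 2 and 5 until $t\ge nR^2/\varepsilon$. Then $F_t(x)\le F_t(x^*)+\frac12$ gives
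$$f(x)-f(x^*)\le\frac{nR^2+1}{2t}\le\varepsilon .$$

Lemma 1 with $z=x^*$ gives $\|p_t\|_\infty\le2R$, and $F_t(p_t)\le F_t(0)$ gives $\|p_t\|_2^2\le2t\Delta$. So $\rho=O(\min\{R,\sqrt{t\Delta}\})$, and doubling $t$ takes $O(\min\{R,\sqrt{t\Delta}\})$ rounds. Summing a geometric series, we reach $t\ge R^2/\Delta$ within $O(R)$ rounds. The remaining $O(\log(2n\Delta/\varepsilon))$ doublings take $O(R)$ rounds each. ∎
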